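\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Central sets and strong coincidence]{Central sets and strong coincidence: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barge and Zamboni proved that two fixed points $x$ and $y$ of an irreducible primitive substitution of Pisot type are strongly coincident exactly when some minimal idempotent of $\beta\N$ carries $x$ to $y$, and exactly when every prefix of $y$ occurs in $x$ along a central set. Their argument rests on the structure theory of Pisot tiling spaces. We give a short proof in which the hard implication is obtained by counting letters and applying the pigeonhole principle twice. It uses no tiling space, no equicontinuous factor and no recognizability theorem. It also exhibits an explicit prefix of $y$ whose set of occurrences in $x$ is an IP-set if and only if $x$ and $y$ are strongly coincident.
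\end{abstract}

\maketitle

\section{Introduction}

Two infinite words $x$ and $y$ are {\it strongly coincident} if, for some $n\geq 1$, their prefixes of length $n$ are rearrangements of one another and are followed by the same letter. The notion comes from Arnoux and Ito \cite{AI}, and from Dekking \cite{Dek} in the case of constant length. According to the {\it strong coincidence conjecture}, any two fixed points of an irreducible primitive substitution of Pisot type have this property. Barge and Diamond \cite{BD} proved this for two letters. The general case would follow from the {\it Pisot substitution conjecture} on pure discrete spectrum, surveyed in \cite{ABBLS}. Proofs of the latter have been announced (see \cite{Na} and Remark~1.1 in \cite{BMNST}). We have not examined them, and nothing below depends on them.

Barge and Zamboni \cite{BZ} translated strong coincidence into additive combinatorics; see also the survey \cite{PZ}. A subset of $\N=\{0,1,2,\ldots\}$ is an {\it IP-set} if it contains all sums of finitely many distinct terms of some sequence $n_0<n_1<\cdots$, the empty sum excepted. It is {\it central} if it belongs to a minimal idempotent of the semigroup $\beta\N$ of ultrafilters on $\N$. Central sets are due to Furstenberg \cite{F}, and this description of them to Bergelson and Hindman \cite{BH}. Our purpose is to give a simple proof of the following theorem and its corollary, in which $T$ is the shift.

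\begin{thm}[Barge and Zamboni \cite{BZ}]\label{main}
If $x$ and $y$ are fixed points of an irreducible primitive substitution of Pisot type, then the following conditions are equivalent:
\begin{enumerate}
\item The words $x$ and $y$ are strongly coincident.
\item Some minimal idempotent $p\in\beta\N$ satisfies $p\text{-}\lim_n T^n(x)=y$.
\item Every prefix of $y$ occurs in $x$ along a central set.
\end{enumerate}
\end{thm}

\begin{cor}[\cite{BZ}]\label{ip}
These conditions hold if and only if every prefix of $y$ occurs in $x$ along an IP-set.
\end{cor}

The difficulty lies in $(3)\Longrightarrow(1)$. In \cite{BZ} the problem is moved to the strand space of \cite{BK} in order to prove two facts: only finitely many points of the subshift are proximal to $x$, and proximal fixed points are strongly coincident. This calls on the finiteness of the fibers over the maximal equicontinuous factor \cite{BBK}, the equality of proximality and strong proximality \cite{BKel}, and Moss\'e's recognizability theorem \cite{M}. The corollary then needs a further theorem from \cite{BPZ}.

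We use neither the two facts nor the results behind them, and pass directly from an IP-set to a coincidence. Let $P(n)$ be the vector counting the letters of $x_0\cdots x_{n-1}$, and suppose that a long prefix of $y$ occurs in $x$ at every finite sum of $n_0<n_1<\cdots$. We first show that $P$ is additive on these sums (Lemma~\ref{add}). The pigeonhole principle then shows that {\it every} prefix of $y$ occurs at some finite sum $m$ of $n_1,n_2,\ldots$ (Lemma~\ref{long}). For the prefix $y_0\cdots y_{n_0}$, the identity $P(m+n_0)-P(m)=P(n_0)$ gives a coincidence at position $n_0$.

Several ingredients have well-known ancestors. Lemma~\ref{small} is the classical discrepancy bound (see \cite{R,Ad}), proved with the prefix expansion of Dumont and Thomas \cite{DT}. The estimate within Lemma~\ref{add} is a quantitative instance of the continuity of Rauzy's projection of the subshift, in the spirit of the Gottschalk--Hedlund theorem \cite{GH}. In Lemma~\ref{long}, the first pigeonhole argument is the usual proof that a difference set meets each Bohr neighborhood of $0$. The second is a form of the finiteness of overlaps used in \cite{S,BD}. For the Thue--Morse word, IP-sets of occurrences were determined through binary digits in \cite{BHPZ}. What we believe to be new is the lifting of the IP-set to an IP-set of integer vectors, and the resulting route to a coincidence. We quote only textbook facts on primitive substitutions and on $\beta\N$, all stated in the next two sections.

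\section{Words and substitutions}\label{words}

Let $\A$ be an alphabet of $d$ letters. A finite word $w$ has length $|w|$ and {\it Parikh vector} $\ell(w)\in\Z^d$, whose entries count the occurrences of each letter in $w$. The empty word $\varepsilon$ is a prefix of every word. For $\omega=\omega_0\omega_1\cdots\in\A^\N$ we put $T(\omega)=\omega_1\omega_2\cdots$ and
\[
\omega\big|_u=\{n\in\N\,|\,u\text{ is a prefix of }T^n(\omega)\}.
\]
Two infinite words are {\it proximal} if they agree on arbitrarily long intervals of positions.

A {\it substitution} $\tau$ assigns a non-empty word to each letter and acts on words letter by letter. Its matrix $M$ is determined by $\ell(\tau(w))=M\ell(w)$. We call $\tau$ {\it primitive} if a power of $M$ has positive entries. The Perron--Frobenius theorem then provides a simple dominant eigenvalue $\lambda$, a positive vector $\mu$ with entries summing to $1$, and a linear form $h$ with positive coefficients, such that
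\[
M\mu=\lambda\mu\qquad\text{and}\qquad h\circ M=\lambda h.
\]
A primitive $\tau$ is {\it irreducible of Pisot type} if the characteristic polynomial of $M$ is irreducible over $\mathbb{Q}$, $\lambda>1$, and all other eigenvalues have modulus less than $1$. We assume this from now on. In particular $M$ is invertible, and $|\tau^k(c)|\to\infty$ for each letter $c$.

Let $\omega=\tau(\omega)\in\A^\N$ be a {\it fixed point}. By primitivity $\omega$ contains every letter, and its orbit closure is {\it minimal}: it has no non-empty closed $T$-invariant proper subset (see \cite{Q}). Let $k\in\N$, and let $w$ be a prefix of $\omega$, followed in $\omega$ by the letter $b$. Locating this letter in the factorization $\omega=\tau^k(\omega_0)\tau^k(\omega_1)\cdots$, we find words $w',s$ and a letter $c$ with
\begin{equation}\label{cut}
w=\tau^k(w')s,\qquad w'c\text{ a prefix of }\omega,\qquad sb\text{ a prefix of }\tau^k(c).
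\end{equation}

The {\it discrepancy} of $v\in\R^d$ is $\delta(v)=v-\big(\sum_a v_a\big)\mu$. The map $\delta$ is linear, with kernel $\R\mu$. For a word $w$ we abbreviate $\delta(\ell(w))$ to $\delta(w)$, so that $\delta(ww')=\delta(w)+\delta(w')$. We use the maximum norm on $\R^d$.

\begin{lemma}\label{small}
There are $C>0$ and $0<\theta<1$ such that $\|\delta(\tau^k(w))\|\leq C\theta^k$ for every $k\geq0$ and every prefix $w$ of a fixed point of $\tau$.
\end{lemma}

\begin{proof}
The splitting $\R^d=\R\mu\oplus\ker h$ is $M$-invariant. On the first summand $\delta$ vanishes, and on the second $M$ has spectral radius less than $1$. Hence there are $C_0>0$ and $0<\theta<1$ with $\|\delta(\tau^i(s))\|\leq C_0\theta^i$ for all $i\geq0$ and all $s$ in the finite set of prefixes of the words $\tau(c)$, $c\in\A$. Repeated use of \eqref{cut} with exponent $1$ gives $w=\tau^N(s_N)\cdots\tau(s_1)s_0$ with each $s_i$ in that set; the process ends because $|\tau^N(c)|\to\infty$ for every $c$. Thus
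\[
\|\delta(\tau^k(w))\|\leq\sum_{i\geq0}C_0\theta^{k+i}=\frac{C_0}{1-\theta}\,\theta^k.\qedhere
\]
\end{proof}

\section{Ultrafilters and central sets}\label{ultra}

This section is standard, and serves only for the easy implications. As in \cite{BZ}, ultrafilters are added by the rule that $A\in p+q$ if and only if $\{n\,|\,A-n\in p\}\in q$. Then $\beta\N$ is a compact Hausdorff semigroup in which $q\mapsto p+q$ is continuous for each $p$. A {\it right ideal} is a non-empty set $R$ with $R+\beta\N\subseteq R$. An idempotent $p=p+p$ is {\it minimal} if it lies in a minimal right ideal, or equivalently in the smallest two-sided ideal. We need three facts (Chapter~2 and Theorem~5.12 in \cite{HS}, where left and right are interchanged):
\begin{itemize}
\item Each right ideal contains a minimal right ideal, and the latter is compact.
\item Each non-empty compact subsemigroup contains an idempotent (Ellis).
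\item Each member of a non-principal idempotent is an IP-set. In particular, central sets are IP-sets.
\end{itemize}

For $\omega\in\A^\N$ write $p^*(\omega)=p\text{-}\lim_nT^n(\omega)$. Its prefixes are the words $u$ with $\omega\big|_u\in p$. The map $p\mapsto p^*(\omega)$ is continuous, takes values in the orbit closure of $\omega$, and satisfies $(p+q)^*(\omega)=q^*(p^*(\omega))$. The next lemma is part of Theorem~19.26 in \cite{HS}; we recall the usual argument.

\begin{lemma}\label{prox}
If $x,y\in\A^\N$ are proximal and the orbit closure of $y$ is minimal, then $p^*(x)=y$ for some minimal idempotent $p$.
\end{lemma}

\begin{proof}
The sets $\{n\,|\,x_n\cdots x_{n+N}=y_n\cdots y_{n+N}\}$ are non-empty and decrease with $N$, so they all belong to one ultrafilter $q$, and $q^*(x)=q^*(y)$. Take a minimal right ideal $R\subseteq q+\beta\N$. Then $p^*(x)=p^*(y)$ for all $p\in R$. The set $\{p^*(y)\,|\,p\in R\}$ is non-empty, closed and $T$-invariant, so by minimality it contains $y$. Therefore $\{p\in R\,|\,p^*(y)=y\}$ is a non-empty compact semigroup, and any idempotent in it will do.
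\end{proof}

\section{Strong coincidence}\label{coinc}

Let $x$ and $y$ be fixed points of an irreducible primitive substitution $\tau$ of Pisot type. Choose a prefix $u_0$ of $y$ containing every letter, and $K\in\N$ with $C\theta^K<1/6$, where $C$ and $\theta$ are given by Lemma~\ref{small}. Then
\[
u_*=\tau^K(u_0)
\]
is a non-empty prefix of $y$. The following statement contains both Theorem~\ref{main} and Corollary~\ref{ip}.

\begin{theorem}\label{full}
The following conditions are equivalent:
\begin{enumerate}
\item The words $x$ and $y$ are strongly coincident.
\item The words $x$ and $y$ are proximal.
\item Some minimal idempotent $p\in\beta\N$ satisfies $p^*(x)=y$.
\item The set $x\big|_u$ is central for every prefix $u$ of $y$.
\item The set $x\big|_u$ is an IP-set for every prefix $u$ of $y$.
\item The set $x\big|_{u_*}$ is an IP-set.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of $(1)\Longrightarrow(2)\Longrightarrow\cdots\Longrightarrow(6)$]
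Here we argue as in \cite{BZ}. Suppose that $x$ begins in $sc$ and $y$ in $tc$, where $\ell(s)=\ell(t)$ and $c\in\A$. Then $\tau^k(c)$ occurs in both words at position $|\tau^k(s)|=|\tau^k(t)|$ for every $k$, which gives (2). Lemma~\ref{prox} leads from (2) to (3). Under (3) we have $x\big|_u\in p$ for each prefix $u$ of $y$, whence (4). Finally, central sets are IP-sets, and (6) is a case of (5).
\end{proof}

The implication $(6)\Longrightarrow(1)$ rests on two lemmas. Put
\[
b=y_0\qquad\text{and}\qquad P(n)=\ell(x_0\cdots x_{n-1}).
\]

\begin{lemma}\label{add}
If $m$, $n$ and $m+n$ all belong to $x\big|_{u_*}$, then $P(m+n)=P(m)+P(n)$.
\end{lemma}

\begin{proof}
We claim that $\|\delta(w)\|<1/3$ whenever $wu_*$ is a prefix of $x$. This suffices: the integer vector $P(m+n)-P(m)-P(n)$ has entries summing to $0$, so it equals its own discrepancy, and by the claim its norm is less than $1$.

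To prove the claim, let $z$ be any prefix of $x$. By \eqref{cut} we can write $z=\tau^K(z')s$, with $z'$ a prefix of $x$ and $s$ a prefix of $\tau^K(c)$ for some letter $c$. Choose a prefix $z''c$ of $u_0$. Then $\tau^K(z'')s$ is a prefix of $u_*$, so
\[
f(z)=w\,\tau^K(z'')\,s
\]
is again a prefix of $x$. By Lemma~\ref{small},
\[
\|\delta(f(z))-\delta(z)-\delta(w)\|=\|\delta(\tau^K(z''))-\delta(\tau^K(z'))\|\leq 2C\theta^K.
\]
Applying $f$ to the empty word $N$ times, we obtain
\[
N\|\delta(w)\|\leq\|\delta(f^N(\varepsilon))\|+2NC\theta^K\leq C+2NC\theta^K.
\]
Letting $N\to\infty$ gives $\|\delta(w)\|\leq2C\theta^K<1/3$.
\end{proof}

\begin{lemma}\label{long}
Let $D\subseteq x\big|_b$, and let $N_1<N_2<\cdots$ be natural numbers with $P(N_j)-P(N_i)\in P(D)$ whenever $i<j$. Then each prefix of $y$ occurs in $x$ at some position in $D$.
\end{lemma}

\begin{proof}
We first find, for each $k\in\N$, a position $m_k\in D$ and a vector $v_k\in\Z^d$ with
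\begin{equation}\label{divide}
P(m_k)=M^kv_k\qquad\text{and}\qquad\|\delta(v_k)\|\leq1.
\end{equation}
Fix $k$. By Lemma~\ref{small} the vectors $P(N_i)$ stay within bounded distance of the line $\R\mu$, which $M^{-k}$ preserves. So the sequence $\big(\delta(M^{-k}P(N_i))\big)_{i\geq1}$ is bounded. Infinitely many $P(N_i)$ lie in a single coset of the finite index subgroup $M^k\Z^d$ of $\Z^d$. Among their indices there are $i<j$ for which the terms of our bounded sequence differ by at most $1$ in norm. Take $m_k\in D$ with $P(m_k)=P(N_j)-P(N_i)$; then $v_k=M^{-k}P(m_k)$ satisfies \eqref{divide}.

Since $x_{m_k}=b$, \eqref{cut} provides a prefix $w_kc_k$ of $x$, with $c_k\in\A$, and a prefix $s_kb$ of $\tau^k(c_k)$ such that
\[
x_0\cdots x_{m_k-1}=\tau^k(w_k)s_k.
\]
The integer vector $e_k=v_k-\ell(w_k)$ satisfies
\[
M^ke_k=\ell(s_k),\qquad\|\delta(e_k)\|\leq1+C,\qquad0\leq h(e_k)\leq h(\ell(c_k)).
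\]
The first two relations follow from \eqref{divide} and Lemma~\ref{small}. The third is the inequality $0\leq h(\ell(s_k))\leq h(\ell(\tau^k(c_k)))$ divided by $\lambda^k$. As $h(\mu)>0$, the linear map $v\mapsto(\delta(v),h(v))$ is injective, so the $e_k$ are bounded. Hence the pair $(c_k,e_k)$ takes some value $(c,e)$ for infinitely many $k$.

Let $k$ and $k+r$ be two such indices. Both $\tau^r(s_k)\tau^r(b)$ and $s_{k+r}$ are prefixes of $\tau^{k+r}(c)$, and
\[
\ell(\tau^r(s_k))=M^{k+r}e=\ell(s_{k+r}).
\]
Therefore $\tau^r(s_k)=s_{k+r}$, and $s_{k+r}\tau^r(b)$ is a prefix of $\tau^{k+r}(c)$. Since $\tau^{k+r}(w_{k+r}c)$ is a prefix of $x$, the word $\tau^r(b)$ occurs in $x$ at position $m_{k+r}\in D$. Now $\tau^r(b)$ is a prefix of $y$, and $r$ can be taken arbitrarily large.
\end{proof}

\begin{proof}[Proof of $(6)\Longrightarrow(1)$]
Let $n_0<n_1<\cdots$ have all its finite sums in $x\big|_{u_*}$. After dropping the first term if necessary, $n=n_0$ is positive. Put
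\[
N_i=n_1+\cdots+n_i\qquad\text{and}\qquad D=\{N_j-N_i\,|\,1\leq i<j\}.
\]
Then $D\subseteq x\big|_{u_*}\subseteq x\big|_b$, and $P(N_j)-P(N_i)=P(N_j-N_i)$ for $i<j$ by Lemma~\ref{add}. So Lemma~\ref{long} yields $m\in D$ with
\[
x_m\cdots x_{m+n}=y_0\cdots y_n.
\]
As $m$ is a sum of distinct terms other than $n_0$, the numbers $m$, $n$ and $m+n$ all lie in $x\big|_{u_*}$. It follows that $y_n=x_{m+n}=b=x_n$ and, by Lemma~\ref{add} again, that
\[
\ell(y_0\cdots y_{n-1})=P(m+n)-P(m)=P(n)=\ell(x_0\cdots x_{n-1}).
\]
Thus $x$ and $y$ are strongly coincident.
\end{proof}

\begin{remark}
The argument survives when $M$ is singular: Theorem~\ref{full} holds for every primitive substitution with $\lambda>1$ whose other eigenvalues have modulus less than $1$. Indeed, irreducibility served only to invert $M$ in Lemma~\ref{long}. In general $M$ is invertible on $V=M^d\R^d$, which contains $\mu$, and the proof of that lemma goes through with $\R^d,\Z^d,\ell,P$ replaced by $V,\,V\cap\Z^d,\,M^d\ell,\,M^dP$. The discrepancy bounds come from Lemma~\ref{small} with $k=d$. Two prefixes of one word with the same image under $M^d\ell$ are still equal, because $h\circ M^d\ell$ is positive on letters. In this larger class the six conditions can fail, as they do for the two fixed points of the Thue--Morse substitution (compare \cite{BHPZ}).
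\end{remark}

\begin{thebibliography}{99}

\bibitem{Ad} B. Adamczewski, {\it Symbolic discrepancy and self-similar dynamics}, Ann. Inst. Fourier 54 (2004), 2201--2234.

\bibitem{ABBLS} S. Akiyama, M. Barge, V. Berth\'e, J.-Y. Lee and A. Siegel, {\it On the Pisot substitution conjecture}, in: Mathematics of Aperiodic Order, Progr. Math. 309, Birkh\"auser, 2015, 33--72.

\bibitem{AI} P. Arnoux and S. Ito, {\it Pisot substitutions and Rauzy fractals}, Bull. Belg. Math. Soc. Simon Stevin 8 (2001), 181--207.

\bibitem{BBK} V. Baker, M. Barge and J. Kwapisz, {\it Geometric realization and coincidence for reducible non-unimodular Pisot tiling spaces with an application to $\beta$-shifts}, Ann. Inst. Fourier 56 (2006), 2213--2248.

\bibitem{BD} M. Barge and B. Diamond, {\it Coincidence for substitutions of Pisot type}, Bull. Soc. Math. France 130 (2002), 619--626.

\bibitem{BKel} M. Barge and J. Kellendonk, {\it Proximality and pure point spectrum for tiling dynamical systems}, Michigan Math. J. 62 (2013), 793--822.

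\bibitem{BK} M. Barge and J. Kwapisz, {\it Geometric theory of unimodular Pisot substitutions}, Amer. J. Math. 128 (2006), 1219--1282.

\bibitem{BZ} M. Barge and L.Q. Zamboni, {\it Central sets and substitutive dynamical systems}, Adv. Math. 248 (2013), 308--323; arXiv:1301.5745.

\bibitem{BH} V. Bergelson and N. Hindman, {\it Nonmetrizable topological dynamics and Ramsey theory}, Trans. Amer. Math. Soc. 320 (1990), 293--320.

\bibitem{BMNST} V. Berth\'e, C. M\"ullner, Y. Nagai, W. Steiner and J.M. Thuswaldner, {\it Pure discrete spectrum of one-dimensional $S$-adic tilings}, arXiv:2612.35331.

\bibitem{BHPZ} M. Bucci, N. Hindman, S. Puzynina and L.Q. Zamboni, {\it On additive properties of sets defined by the Thue--Morse word}, arXiv:1301.5118.

\bibitem{BPZ} M. Bucci, S. Puzynina and L.Q. Zamboni, {\it Central sets generated by uniformly recurrent words}, Ergodic Theory Dynam. Systems 35 (2015), 714--736.

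\bibitem{Dek} F.M. Dekking, {\it The spectrum of dynamical systems arising from substitutions of constant length}, Z. Wahrsch. Verw. Gebiete 41 (1978), 221--239.

\bibitem{DT} J.-M. Dumont and A. Thomas, {\it Syst\`emes de num\'eration et fonctions fractales relatifs aux substitutions}, Theoret. Comput. Sci. 65 (1989), 153--169.

\bibitem{F} H. Furstenberg, {\it Recurrence in Ergodic Theory and Combinatorial Number Theory}, Princeton University Press, 1981.

\bibitem{GH} W.H. Gottschalk and G.A. Hedlund, {\it Topological Dynamics}, Amer. Math. Soc. Colloq. Publ. 36, 1955.

\bibitem{HS} N. Hindman and D. Strauss, {\it Algebra in the Stone-\v Cech Compactification}, de Gruyter, 1998.

\bibitem{M} B. Moss\'e, {\it Puissances de mots et reconnaissabilit\'e des points fixes d'une substitution}, Theoret. Comput. Sci. 99 (1992), 327--334.

\bibitem{Na} K. Nakaishi, {\it Pisot substitution conjecture and Rauzy fractals}, arXiv:2401.07771.

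\bibitem{PZ} S. Puzynina and L.Q. Zamboni, {\it Additive properties of sets and substitutive dynamics}, in: Mathematics of Aperiodic Order, Progr. Math. 309, Birkh\"auser, 2015, 371--403.

\bibitem{Q} M. Queff\'elec, {\it Substitution Dynamical Systems: Spectral Analysis}, 2nd ed., Lecture Notes in Math. 1294, Springer, 2010.

\bibitem{R} G. Rauzy, {\it Nombres alg\'ebriques et substitutions}, Bull. Soc. Math. France 110 (1982), 147--178.

\bibitem{S} B. Solomyak, {\it Dynamics of self-similar tilings}, Ergodic Theory Dynam. Systems 17 (1997), 695--738.

\end{thebibliography}

\end{document}
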